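# On the differential transcendence of the quicksort distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quicksort limit distribution has no closed form. Neither its characteristic function nor its density satisfies an algebraic differential equation. This remains true when gamma functions are admitted as coefficients, and when the equation may involve several dilates of the characteristic function or several translates of the density.

## 1 Introduction

Let $X_n$ count the comparisons made by Quicksort on $n$ keys in uniformly random order. Régnier (1989) and Rösler (1991) showed that $(X_n-\mathbb EX_n)/n$ converges in law. Rösler identified the limit $Y$ as the unique centered solution with finite variance of
$$Y\overset d=UY'+(1-U)Y''+g(U),\qquad g(u)=1+2u\log u+2(1-u)\log(1-u).\tag{1}$$
Here $U$ is uniform on $(0,1)$, the variables $Y',Y''$ are copies of $Y$, and all three are independent. We write $f(t)=\mathbb Ee^{itY}$ for the characteristic function. The density $p(x)$ exists by Tan and Hadjicostas (1995), and it is smooth and positive by Fill and Janson (2000).

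Equation (1) describes $Y$ only implicitly, and Knessl and Szpankowski (1999) called finding the distribution an outstanding open problem. There were reasons to hope for a formula. For selecting the minimum by Quickselect, the analogous limit is the Dickman law (Hwang and Tsai, 2002), which has an explicit characteristic function and a density solving a delay equation. For Quicksort, Hennequin (1989, 1991) found that the cumulants are
$$\kappa_k(Y)=\rho_k+(-1)^{k+1}2^k(k-1)!\,\zeta(k),\qquad \rho_k\in\mathbb Q,\quad k\ge2,\tag{2}$$
which points to a factor $1/\Gamma(1+2it)$ in $f$. Zacharovas (2016) observed that the Laplace transform $\psi$ of $f(t)e^{2it\log t}$ satisfies $-\psi'(s)=\psi(s-i)^2$. From this he deduced that
$$f(t)=O(e^{-\eta|t|})\tag{3}$$
for some $\eta>0$, so that $p$ is analytic.

In the negative direction, Cramer (1996) showed that a closely fitting lognormal law is not exact. The tail bounds of Janson (2015) and Fill and Hung (2019a,b) have elementary shape and do not exclude a formula.

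We show that there is no formula, and that no equation like the one for $\psi$ holds for $f$ with dilations or for $p$ with shifts. A family of functions is *differentially independent* over a field if its members and all their derivatives are algebraically independent over that field. A single function that is not differentially independent is *differentially algebraic*. Let $\mathcal G$ be the field generated over $\mathbb C(x)$ by all the functions $\Gamma(ax+b)$, with $a,b\in\mathbb C$ and $a\ne0$, and by their derivatives.

**Theorem 1.**
(i) *The functions $t\mapsto f(ct)$, $c>0$, are differentially independent over $\mathcal G$.*
(ii) *The functions $x\mapsto p(x+c)$, $c\in\mathbb R$, are differentially independent over $\mathcal G$.*

The functions that are differentially algebraic over $\mathbb C(x)$ include the elementary, hypergeometric, Airy, elliptic, modular and Painlevé functions, together with their compositions and inverses. We say that an analytic function has *closed form* if it is obtained from differentially algebraic functions and the $\Gamma(ax+b)$ by finitely many of these steps:

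- arithmetic operations, derivatives and antiderivatives;
- substitution into a differentially algebraic function;
- solving an algebraic differential equation whose coefficients have already been obtained.

**Corollary 2.** *None of $f$, $p$ and the distribution function of $Y$ has closed form on any interval.*

Theorem 1 also excludes delay equations for $p$, pantograph equations for $f$, and products such as $f(t)=\prod_{j\ge0}R(t/2^j)^{2^j}$ with $R$ in closed form. It makes no claim about general infinite series or definite integrals, or about gamma functions of nonlinear arguments.

The proof is suggested by (2). The Taylor coefficients of a differentially algebraic function lie in a finitely generated field (Hurwitz, 1889; Ritt and Gourin, 1927). So the conjectured algebraic independence of $\zeta(3),\zeta(5),\dots$ would show that $f$ is not differentially algebraic over $\mathbb C(t)$.

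We avoid that conjecture by introducing a parameter. The logarithmic derivative of $\mathbb Ee^{tY}$ has an expansion at $+\infty$ in powers of $e^{-t}/2$. Any differential equation for it survives when we replace $2$ by a variable $n$ and re-expand at $t=0$. The new coefficients turn out to be the cumulants of a perpetuity $Y_n$. They obey (2) with Hurwitz zeta functions $\zeta(k,n)$ in place of the numbers $\zeta(k)$, and the independence of these functions is a form of Hölder's (1887) theorem.

## 2 Proofs

The function $M(t)=\mathbb Ee^{tY}=f(-it)$ is entire (Rösler, 1991), and (1) gives
$$M(t)=\int_0^1M(ut)M((1-u)t)e^{tg(u)}\,du.\tag{4}$$
For real $t$ put $K=\log M$. Following the substitution of Zacharovas, let $N(t)=M(t)t^{2t}$ for $t>0$. Also let $w=w(t)=2e^t/t$. Then (4) says that
$$\pi_t(y)=w(t)\frac{N(y)N(t-y)}{N(t)},\qquad 0<y<t/2,$$
is a probability density.

In estimates, $c$ and $C$ denote positive constants. We use the Landau–Kolmogorov inequality, which Fill and Hung (2019a) applied to the tails of $p$. On an interval of length $\rho$ it reads
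$$\sup|\varphi^{(k)}|\le C_m\bigl(\rho^{-k}\sup|\varphi|+\rho^{m-k}\sup|\varphi^{(m)}|\bigr),\qquad k<m.\tag{5}$$

**Lemma 3.** *As $t\to\infty$, both $N'/N$ and $K'$ equal $w+O(t)$, and $K^{(m)}=O(w^{m/2})$ for each $m\ge2$. Moreover,*
$$\pi_t(y)\le Cw\,e^{-w\min(y,1)/3},\qquad\text{and}\qquad \pi_t(y)\ge cw\ \text{ for } y\le1/w.\tag{6}$$

*Proof.* Since $\log N$ is convex, $z=N'/N$ increases and $\pi_t$ decreases. Also $z\to\infty$. We have $N(y)\ge1+2y\log y$ and $N(t-y)/N(t)\ge e^{-yz(t)}$. Hence
$$1\ge w\int_0^1(1+2y\log y)e^{-yz}\,dy=\frac wz\Bigl(1-O\Bigl(\frac{\log z}z\Bigr)\Bigr),$$
so $z\ge w-O(t)$. In particular $z(t-1)\ge w/3$ for large $t$. This gives the first bound in (6) for $y\le1$, and monotonicity gives it for $y>1$.

Put $\delta=12t/w$. The range $y>\delta$ has $\pi_t$-mass $O(e^{-3t})$. For $y\le\delta$ we have $N(y)\le1$, and so $\pi_t(y)\le we^{-yz(t-\delta)}$. Therefore
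$$z(t-\delta)\le w(t)+O(1)=w(t-\delta)+O(t).$$
This proves the estimates for $z$ and for $K'=z-2\log t-2$. The second bound in (6) follows.

Finally, $K(t\pm s)-K(t)\mp sK'(t)=O(1)$ for $s=w^{-1/2}$. So under the law tilted by $e^{tY}$, the variable $(Y-K'(t))/\sqrt w$ has bounded two-sided exponential moments. Its cumulants $K^{(m)}(t)w^{-m/2}$ are therefore bounded. ∎

From now on $n\ge2$ is a parameter and $\varepsilon=e^{-t}/n$. Given $a_{-1}=1$ and polynomials $a_0,a_1,\dots$, put
$$A_J(t)=\sum_{j=-1}^{J-1}a_j(t)\varepsilon^j,$$
$$I_J(t)=n\int_0^{1/2}\exp\Bigl\{K(ut)+tg(u)+2ut\log n-\int_0^u\frac{A_J((1-v)t)}{1-v}\,dv\Bigr\}\,du.$$
The next lemma covers two regimes at once: $t\to\infty$ with $n=2$, and $n\to\infty$ with $t$ bounded.

**Lemma 4.** *There are real polynomials $a_j$, independent of $n$, such that for every $J\ge1$*
$$I_J(t)=1+O(\varepsilon^{J+1/2})\qquad(\varepsilon\to0),$$
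*uniformly in $t\ge0$ and $n\ge2$. The first is $a_0(t)=-2t^2+(1-2\gamma)t-1$, where $\gamma$ is Euler's constant.*

*Proof.* Put $u=\varepsilon\xi$ and $\ell=\log(1/\varepsilon)\ge t$. Then $I_J=\int_0^{1/(2\varepsilon)}e^S\,d\xi$, where
$$S=K(ut)+2ut(\log\xi-t)+2t(1-u)\log(1-u)-\int_0^u\sum_{j=-1}^{J-1}a_j((1-v)t)(\varepsilon e^{vt})^j\frac{dv}{1-v}.$$
For $v\le1/2$ we have $\varepsilon e^{vt}\le\varepsilon^{1/2}$, so the sum is at least $e^{-vt}/(2\varepsilon)$ when $\varepsilon$ is small. The last integral is then at least $\xi/(2+2\ell)$. By convexity and Lemma 3, $K(ut)\le2uK(t/2)=O(\xi\varepsilon^{1/2})$. Thus $S\le-\xi/(3\ell)$, and the range $\xi>\ell^3$ contributes less than any power of $\varepsilon$.

For $\xi\le\ell^3$, Taylor's formula gives
$$S=-\xi+\sum_{k=1}^J\varepsilon^kS_k+O(\varepsilon^{J+1}\ell^C).$$
Each $S_k$ is a polynomial in $t$, $\xi$ and $\xi\log\xi$ that does not depend on $J\ge k$. It equals $-\xi a_{k-1}(t)$ plus terms determined by the earlier $a_j$. Expanding $e^S$ and integrating, we get
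$$I_J=1+\sum_{k=1}^J\varepsilon^k\bigl(R_k(t)-a_{k-1}(t)\bigr)+O(\varepsilon^{J+1}\ell^C),$$
where $R_k$ is a polynomial determined by $a_0,\dots,a_{k-2}$. We choose $a_{k-1}=R_k$ recursively. In particular,
$$a_0=\int_0^\infty e^{-\xi}\bigl(2\xi t(\log\xi-t-1)-\tfrac12(1-t)\xi^2\bigr)\,d\xi,$$
which has the stated value. ∎

Let $\mathcal A=\sum_{j\ge-1}a_j(t)\varepsilon^j$, viewed as a formal series, and let $D=\partial_t-\varepsilon\partial_\varepsilon$. We say that a function of $t$ *has the expansion* $\sum\varphi_j(t)\varepsilon^j\in\mathbb C(t)((\varepsilon))$ if, with $\varepsilon=e^{-t}/2$, for every $B$ all sufficiently long partial sums approximate it within $O(e^{-Bt})$ as $t\to\infty$.

Expansions are unique, and they can be multiplied and divided. If a function and its derivative both have expansions, the second is $D$ applied to the first. This follows by comparing increments over $[t,t+1]$.

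Put $L(t)=4^tM(t)$ and $A_*(t)=tL'(t)/L(t)$. The first two terms of the next expansion agree with the heuristic formula of Knessl and Szpankowski (1999). Fill and Hung (2019b) obtained that formula under regularity assumptions.

**Proposition 5.** *For every $k\ge0$, the function $A_*^{(k)}$ has the expansion $D^k\mathcal A$.*

*Proof.* Take $n=2$, fix $J$, and put $R=(A_*-A_J)/t$. By Lemma 3, $R=O(t)$ and $R^{(m)}=O(e^{(m+2)t/2})$. The definitions give
$$I_J(t)=\int_0^{t/2}\exp\Bigl(\int_{t-y}^tR(s)\,ds\Bigr)\pi_t(y)\,dy.$$

Suppose that $R=O(e^{-bt})$, as is true for $b=-1$. Applying (5) with $\rho=e^{-0.6t}$ and large $m$ gives
$$R^{(k)}=O(e^{(0.6k-b)t}).\tag{7}$$
So for $y\le1$ the exponential under the integral is
$$1+yR(t)+O\bigl(y^2e^{(0.6-b)t+Cty}\bigr).$$
By (6), the range $y>1$ contributes $O(e^{-w/4})$. Therefore
$$I_J(t)-1=R(t)\int_0^1y\,\pi_t(y)\,dy+O\bigl(w^{-2}e^{(0.6-b)t}\bigr).$$
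The last integral is at least $c/w$. Lemma 4 now yields
$$R=O(e^{-(J-1)t})+O(e^{-(b+1/3)t}).$$
After finitely many repetitions we reach $b=J-1$. Since $J$ is arbitrary, (7) completes the proof. ∎

We turn to the second regime. For an integer $n\ge2$, let $V$ have density $nv^{n-1}$ on $(0,1)$. Let $Y_n$ be the perpetuity
$$Y_n\overset d=VY_n+(1-V)Y+g(V),\tag{8}$$
where $V$, $Y_n$ and $Y$ on the right are independent. The series obtained by iterating (8) converges in every $L^k$, so $Y_n$ has all moments. By symmetry $Y_2\overset d=Y$, and the next lemma is the analogue of (2).

**Lemma 6.** *There are rational functions $r_k$ such that $\kappa_k(Y_n)=r_k(n)-2^k(\log\Gamma)^{(k)}(n)$.*

*Proof.* Write $V=W/(W+W')$, where $W$ and $W'$ are independent gamma variables of shapes $n$ and $1$. The sum $W+W'$ is independent of $V$, and hence of the right side $Y_n^*$ of (8). Moreover,
$$(W+W')\bigl(Y_n^*-1+2\log(W+W')\bigr)=W(Y_n+2\log W)+W'(Y+2\log W').$$
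Define the formal series
$$G_n(t)=\frac{\Gamma(n+2t)}{\Gamma(n)}\sum_{k\ge0}\mathbb EY_n^k\,\frac{t^k}{k!},$$
and write $(x)_j=x(x+1)\cdots(x+j-1)$. Taking $k$th moments of the identity above gives
$$\frac1n[t^k]\,e^{-t}(n+2t)_{k+1}G_n(t)=\sum_{j=0}^k\frac{\mathbb E\bigl(W'(Y+2\log W')\bigr)^{k-j}}{(k-j)!}\,[t^j]\,(n+2t)_jG_n(t).$$
The net coefficient of $[t^k]G_n$ in this equation is $k(n)_k/n\ne0$. By induction, every coefficient of $G_n$ is a rational function of $n$. The same is then true of $\log G_n$. ∎

Let $h$ be an indeterminate. Write $\iota$ for the substitution $\varepsilon\mapsto he^{-t}$, followed by Taylor expansion at $t=0$. It is a ring homomorphism from $\mathbb C[t,(t-1)^{-1}]((\varepsilon))$ into $\mathbb C((h))[[t]]$, and it turns $D$ into $d/dt$. For $k\ge2$, let
$$\sigma_k(h)=(-1)^k\sum_{j\ge0}j!\,h^{j+1}\,[s^j]\frac{s^{k-1}}{1-e^{-s}}\tag{9}$$
be the Stirling series of $(\log\Gamma)^{(k)}(1/h)$.

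**Proposition 7.** *For $k\ge2$ we have $(k-1)!\,[t^k]\,\iota\mathcal A=r_k(1/h)-2^k\sigma_k(h)$.*

*Proof.* Let $n\to\infty$ with $0\le t\le1$. Since $I_J(0)=n\int_0^{1/2}(1-u)^{A_J(0)}du$, Lemma 4 gives $A_J(0)=n-1+O(n^{1/2-J})$. As $A_J(0)-n$ is a polynomial in $1/n$ of degree less than $J$, this forces $A_J(0)=n-1$. We may therefore put
$$\widetilde M(t)=\exp\Bigl(\int_0^t\frac{A_J(s)-n+1}s\,ds-2t\log n\Bigr).$$
Then
$$\widetilde M(t)I_J(t)=n\int_0^{1/2}(1-u)^{n-1}e^{tg(u)}M(ut)\widetilde M((1-u)t)\,du.\tag{10}$$

The exponent in the definition of $I_J$ is bounded above, and its $t$-derivatives are $O(n)$. So $I_J^{(m)}=O(n^{m+1})$. Now Lemma 4 and (5), with $\rho=n^{-2}$ and large $m$, give $(I_J-1)^{(k)}(0)=O(n^{2k-J})$.

Let $\mu_k=\widetilde M^{(k)}(0)=O(n^k)$. Differentiating (10) at $0$ gives
$$\mu_k=\sum_{j=0}^k\binom kj\mu_j\,\mathbb E\bigl[V^j\bigl((1-V)Y+g(V)\bigr)^{k-j}\bigr]+O(n^{2k-J}).$$
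The moments of $Y_n$ satisfy this recursion without the error term. Since $1-\mathbb EV^k=k/(n+k)$, induction gives $\mu_k-\mathbb EY_n^k=O(n^{2k+1-J})$. Passing to logarithms, we find for $k\ge2$ that
$$(k-1)!\,[t^k]A_J(t)=\kappa_k(Y_n)+O(n^{3k+1-J}).$$
Since $J$ is arbitrary, $(k-1)![t^k]\iota\mathcal A$ is the asymptotic series of $\kappa_k(Y_n)$ in $h=1/n$. Lemma 6 identifies this series. ∎

The next two statements are needed only for the density.

**Lemma 8.** *For large $t$,*
$$\frac{|M(t+i\tau)|}{M(t)}\le\begin{cases}e^{Ct-cw\tau^2},&|\tau|\le1,\\ 2\exp(-w^{1/4}),&|\tau|\ge1,\\ e^{-c|\tau|/t},&|\tau|\ge w^2.\end{cases}$$

*Proof.* Put $\theta=\tau/t$ and $N_\theta(s)=M((1+i\theta)s)s^{2(1+i\theta)s}$. We must bound $\chi(t)$, where $\chi=|N_\theta|/N\le1$. By (4),
$$N_\theta(s)=w(s)e^{i\theta s}Q_\theta(s),\qquad Q_\theta(s)=\int_0^{s/2}N_\theta(y)N_\theta(s-y)\,dy.\tag{11}$$

Suppose first that $|\theta|\le w^{3/4}$. Differentiation gives
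$$Q_\theta'(s)=w(s)e^{i\theta s}Q_\theta(s)-\tfrac12N_\theta(s/2)^2+\int_0^{s/2}N_\theta'(y)N_\theta(s-y)\,dy.\tag{12}$$
Define a continuous function $H$ by $H=2Q_0$ on $(0,t-1]$ and
$$H'/H=w(s)\max(\cos\theta s,\tfrac12)+C_1(1+|\theta|)t\quad\text{on }[t-1,t].$$
Suppose $s\in(t-1,t]$ is the first point where $|Q_\theta|=H$. By Lemma 3,
$$|N_\theta(s-y)|\le wH(s)e^{-cw\min(y,1)}\qquad(0<y\le s/2).$$
Also, $|N_\theta'(y)|/(1+|\theta|)$ is $O(1+|\log y|)$ for $y\le1$, and it is at most $\exp(O(e^{t/2}))$ for $1\le y\le t/2$. So the last two terms of (12) have total modulus at most $C_2(1+|\theta|)tH(s)$, with $C_2$ independent of $C_1$.

If we choose $C_1>C_2$, then $(\log|Q_\theta|)'<(\log H)'$ at $s$. This is impossible at a first crossing. Hence $|Q_\theta(t)|<H(t)$, and
$$\chi(t)\le\exp\Bigl(-\int_{t-1}^tw(s)\min(1-\cos\theta s,\tfrac12)\,ds+O\bigl((1+|\theta|)t\bigr)\Bigr).$$
The integral is at least $cw\tau^2$ if $|\tau|\le1$, and at least $cw/t^2$ otherwise. This proves the first two bounds in this case.

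Suppose next that $|\theta|>w^{3/4}$. For $y\le1$, the tilted densities $e^{yx}p(x)/M(y)$ are uniformly bounded below on a fixed interval. So $\chi(y)\le1-c\min(1,\theta^2y^2)$. If $\chi(s)$ first met $2\exp(-w^{1/4}(s-t+1))$ at some $s\in(t-1,t]$, then (11) and (6) would give
$$1\le\int_0^{s/2}\chi(y)e^{w^{1/4}\min(y,1)}\pi_s(y)\,dy\le1+O(w^{-3/4})-cw^{-1/2}.$$
This is false for large $t$, which proves the second bound.

Finally, apply the Phragmén–Lindelöf principle in the strip $0\le\sigma\le t+1$ to the subharmonic function
$$\log|M(\sigma+i\tau)|+\eta\tau\Bigl(1-\frac\sigma{t+1}\Bigr).$$
By (3) and symmetry we get $\log|M(t+i\tau)|\le K(t+1)-\eta|\tau|/(t+1)$. Since $K(t+1)=O(w)$, the third bound follows. ∎

Let $q(x)=p(x-2\log2)$, the density with moment generating function $L$, and let $\lambda=-q'/q$. We parametrize large $x$ by $x=w(t)=1/(t\varepsilon)$, with $n=2$ and $t>1$. Then $d/dx$ acts on expansions as
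$$\partial=\frac{t^2\varepsilon}{t-1}D.$$

**Proposition 9.** *There is a series $\hat\lambda=t+\sum_{j\ge1}\lambda_j(t)\varepsilon^j$, with $\lambda_j\in t\,\mathbb C[t,(t-1)^{-1}]$, such that $\lambda^{(k)}(x)$ has the expansion $\partial^k\hat\lambda$ for all $k\ge0$. It satisfies*
$$\sum_{j\ge-1}a_j(\hat\lambda-\partial)\,T_j=\frac{\hat\lambda}{t\varepsilon}-1,\qquad T_j=\varepsilon^j\exp\Bigl(jt-\sum_{m\ge1}\frac{j^m}{m!}\partial^{m-1}\hat\lambda\Bigr),\tag{13}$$
*where each polynomial $a_j$ is evaluated at the operator $\hat\lambda-\partial$.*

*Proof.* With $\zeta=t+i\tau$, Fourier inversion gives
$$q^{(k)}(x)=\frac1{2\pi}\int_{\mathbb R}(-\zeta)^kL(\zeta)e^{-\zeta x}\,d\tau.$$
Fix $B$ and put $\rho=\Lambda\sqrt{t/w}$. If the constant $\Lambda$ is large, Lemma 8 shows that $|\tau|>\rho$ contributes $O(e^{-Bt}L(t)e^{-tx})$.

Let $L_J(\zeta)=L(t)\exp\int_t^\zeta A_J(s)\,ds/s$, and consider the disc $|\zeta-t|\le2\rho$. On its real diameter, the proof of Proposition 5 gives $L/L_J-1=O(e^{(1-J)t})$. In the whole disc $L/L_J=O(e^{4\Lambda^2t})$, because $|L(\zeta)|\le L(\Re\zeta)$ and $|(\log L_J)''|\le2w$. Apply the two-constants theorem in each half-disc. For large $J$ it gives $L/L_J=1+O(e^{-Bt})$ on $|\zeta-t|\le\rho$.

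So we may replace $L$ by $L_J$ in the central range. Put $\tau=\xi/\sqrt{w'}$, where $w'=(t-1)/(t^2\varepsilon)$. Then
$$L_J(\zeta)e^{-i\tau x}=L(t)\exp\bigl(-\xi^2/2+O(t^C\varepsilon^{1/2})\bigr).$$
The error in the exponent has a Taylor expansion in powers of $(w')^{-1/2}$ with coefficients in $\mathbb C(t)[\xi]$. Odd powers carry odd polynomials in $\xi$. Integrating term by term, and recalling that $B$ is arbitrary, we see that
$$\sqrt{2\pi w'}\,e^{tx}q^{(k)}(x)/L(t)$$
has an expansion in $\mathbb C(t)[[\varepsilon]]$ with first term $(-t)^k$. This gives the expansions of $\lambda$ and its derivatives, with $\lambda_j\in\mathbb C(t)$.

The function $(A_J(\zeta)+1-\zeta x)L_J(\zeta)e^{-\zeta x}$ is the derivative of $\zeta L_J(\zeta)e^{-\zeta x}$. So the same truncation, applied to the integral of $(A_J(\zeta)+1-\zeta x)L(\zeta)e^{-\zeta x}$, shows that
$$\sum_{j=-1}^{J-1}2^{-j}\bigl(a_j(-\tfrac d{dx})q\bigr)(x+j)+q(x)+xq'(x)=O\bigl(e^{(2-B)t}q(x)\bigr).$$
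By Taylor's formula, $2^{-j}q(x+j)/q(x)$ has the expansion $T_j$. Dividing by $q(x)$ yields (13).

The coefficient of $\varepsilon^{k-1}$ in (13) expresses $(1-1/t)\lambda_k$ as a polynomial in $t$, $(t-1)^{-1}$, the earlier $\lambda_j$ and their derivatives. By induction, $\lambda_k\in t\,\mathbb C[t,(t-1)^{-1}]$. ∎

We need three algebraic lemmas. The first is a formal version of Hölder's theorem. Its proof uses the standard Ostrowski argument for difference fields, as in Hardouin and Singer (2008).

For an integer $m\ge1$, let $\mathcal F_m\subset\mathbb C((h))$ consist of the series whose $j$th coefficient is $O(C^jj!^s)$ for some $C$ and some $0\le s<1/m$. By the usual closure properties of Gevrey series (Balser, 2000), $\mathcal F_m$ is a field and is stable under convergent changes of the variable $h$. It contains $\mathbb C(h)$. By (9), it also contains $\sigma_k(bh^{m'})$ for every constant $b$ and every integer $m'>m$.

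**Lemma 10.** *For $b\ne0$, the series $\sigma_k(bh^m)$, $k\ge2$, are algebraically independent over $\mathcal F_m$.*

*Proof.* Rescaling $h$, we may take $b=1$. Write $s_k=\sigma_k(h^m)$. The automorphism $\phi:h\mapsto h(1+h^m)^{-1/m}$ preserves $\mathcal F_m$, and it fixes only the constants in $\mathbb C((h))$. It sends $h^{-m}$ to $h^{-m}+1$. Hence
$$d_k:=\phi s_k-s_k=(-1)^{k-1}(k-1)!\,h^{mk}\in\mathcal F_m.$$

Suppose there is a relation $P(s_2,s_3,\dots)=0$. Choose $P$ of least total degree $d$, and then with the fewest monomials of degree $d$. Normalize one of these monomials to have coefficient $1$. Applying $\phi$ gives another relation $P^\phi(Z_2+d_2,Z_3+d_3,\dots)$, which equals $P(Z_2,Z_3,\dots)$ by minimality.

Comparing terms of degree $d$ shows that the top part of $P$ has constant coefficients. Comparing a suitable monomial of degree $d-1$ then gives
$$\phi r-r+\sum c_kd_k=0,$$
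with $r\in\mathcal F_m$ and constants $c_k$ that are not all zero. Thus $r+\sum c_ks_k$ is constant, and $\sum c_ks_k\in\mathcal F_m$.

By (9), the coefficient of $h^{m(j+1)}$ in $\sum c_ks_k$ is $j![s^j]\Pi(s)/(1-e^{-s})$ for a nonzero polynomial $\Pi$. This quotient has poles, so the coefficient exceeds $c^jj!$ in modulus for infinitely many $j$. That is impossible in $\mathcal F_m$. ∎

The second lemma extends the principle of Hurwitz and of Ritt and Gourin to equations with shifts.

**Lemma 11.** *Let $\mathbb C\subset\mathcal F\subset\mathcal L$ be fields, let $y\in\mathcal L((X))$, and let $\partial=-X^2\,d/dX$. Suppose that for some distinct $c_1,\dots,c_r\in\mathbb C$ the series $e^{c_i\partial}\partial^ky$, $k\ge0$, are algebraically dependent over $\mathcal F((X))$. Then the coefficients of $y$ generate an extension of $\mathcal F$ of finite transcendence degree.*

*Proof.* Take a relation of least total degree. Its partial derivatives, evaluated at these series, give elements $\alpha_{ik}\in\mathcal L((X))$ that are not all zero. Apply any $\mathcal F$-derivation $\delta$ of $\mathcal L$ to the relation, coefficient by coefficient. We find that $\delta y$ is annihilated by
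$$\Theta=\sum_{i,k}\alpha_{ik}e^{c_i\partial}\partial^k=\sum_{m\ge0}\beta_m\partial^m.$$
The $\beta_m$ are not all zero, since the series $z^ke^{c_iz}$ are linearly independent. Their orders in $X$ are bounded below.

We have $\partial^mX^j=(-1)^m(j)_mX^{j+m}$. Hence $\Theta X^j=I(j)X^{j+v}+\cdots$, where $v=\min_m(m+\operatorname{ord}\beta_m)$ and $I$ is a nonzero polynomial. The order of any nonzero element of $\ker\Theta$ is a root of $I$. So $\dim_{\mathcal L}\ker\Theta\le\deg I$.

If $d$ coefficients of $y$ are algebraically independent over $\mathcal F$, there are derivations $\delta_1,\dots,\delta_d$ dual to them. The series $\delta_iy$ are then linearly independent, so $d\le\deg I$. ∎

The third lemma handles the gamma functions. Let $\mathcal H$ be the field generated over $\mathbb C(x)$ by all $(\log\Gamma)^{(k)}(ax+b)$ with $k\ge2$ and $-\pi/2<\arg a\le\pi/2$.

**Lemma 12.** *A family that is differentially independent over $\mathcal H$ is so over $\mathcal G$. Asymptotic expansion at $+\infty$ embeds $\mathcal H$ in $\mathbb C((1/x))$ as a differential field.*

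*Proof.* By the reflection formula, every $\Gamma(ax+b)$ is differentially algebraic over $\mathcal H$. The first claim follows from the additivity of differential transcendence degree (Kolchin, 1973, Ch. II).

The Stirling series is an asymptotic expansion of Gevrey order one in every sector $|\arg x|\le\pi-\delta$. Any finitely many generators of $\mathcal H$ therefore have such expansions in a common sector that contains the positive axis and has opening greater than $\pi$. So does any polynomial in them and $1/x$. By Watson's uniqueness theorem (Balser, 2000), such a function vanishes identically if its expansion is zero. ∎

*Proof of Theorem 1.* (i) Suppose that $f(c_1t),\dots,f(c_rt)$ are differentially dependent over $\mathcal G$, for distinct $c_i>0$. The field $\mathcal G$ is invariant under $t\mapsto-it$, so the same holds for the $M(c_it)$. By Lemma 12, the functions $A_*(c_it)$ then annihilate a nonzero differential polynomial $P$ over $\mathcal H$.

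Substitute into $P$ the series $\sum_ja_j(c_it)(e^{-c_it}/2)^j$. The result is a formal sum $\sum_\beta P_\beta(t)e^{-\beta t}$ with $P_\beta\in\mathcal H$. Its exponents lie in the group generated by the $c_i$, and only finitely many lie below any bound. By Proposition 5, it is an asymptotic expansion of zero. Every nonzero element of $\mathcal H$ is asymptotic to a nonzero multiple of a power of $t$, so all the $P_\beta$ vanish.

The $a_j$ are polynomials. So we may expand the coefficients of $P$ in a basis of $\mathcal H$ over $\mathbb C(t)$ and keep one nonzero component. After clearing denominators, $P$ has coefficients in $\mathbb C[t]$ and all the $P_\beta$ still vanish.

Choose a homomorphism $\mu$ from the group generated by the $c_i$ to $\mathbb Z$ such that the integers $m_i=\mu(c_i)$ are positive and distinct. To find one, approximate a basis of the group by rationals and clear denominators. Put
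$$y_i=\sum_{j\ge-1}a_j(c_it)\bigl(h^{m_i}e^{-c_it}/2\bigr)^j\in\mathbb C((h))[[t]].$$
Then
$$P(y_1,\dots,y_r)=\sum_\beta P_\beta(t)h^{\mu(\beta)}e^{-\beta t}=0.$$
So the $y_i$, and hence the $y_i''$, are differentially dependent over $\mathbb C(t)$.

Take a minimal dependent subfamily of the $y_i''$, and let $y$ be its member with the least exponent $m=m_i$. By Proposition 7, the other members lie in $\mathcal F_m((t))$. So $y$ is differentially algebraic over $\mathcal F_m((t))$. By Lemma 11, its coefficients generate an extension of $\mathcal F_m$ of finite transcendence degree. But by Proposition 7 this extension contains every $\sigma_k(h^m/2)$, contrary to Lemma 10.

(ii) Suppose that the $p(x+c_i)$ are differentially dependent over $\mathcal G$, for distinct real $c_i$. Then the $\lambda(x+c_i)$ are differentially dependent over $\mathcal H$. Put $X=1/x=t\varepsilon$. By Proposition 9 and Taylor's formula, $\lambda^{(k)}(x+c_i)$ has the expansion $e^{c_i\partial}\partial^k\hat\lambda$. By Lemma 12, these series satisfy a nonzero polynomial relation over $\mathbb C[[X]]$.

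Apply $\iota$, and write $\mathcal L=\mathbb C((h))$. The variable $X$ becomes $hte^{-t}$, so $\mathcal L[[t]]=\mathcal L[[X]]$. The operator $\partial$ becomes $-X^2\,d/dX$. Both $\partial$ and multiplication by $X$ raise the order in $h$ and in $t$, so all the infinite sums keep their meaning. Lemma 11 therefore applies to $y=\iota\hat\lambda$. Its coefficients with respect to $X$ generate a field $\mathcal E$ of finite transcendence degree over $\mathbb C$.

By Proposition 9, $y=\nu X+O(X^2)$ with $\nu=h^{-1}+O(1)\in\mathcal E$. Adjoin a symbol $X^\nu$ with the usual derivative, and solve $-\partial\Phi=y\Phi$ in the form
$$\Phi=\sum_{k\ge0}b_kX^{\nu+k},\qquad b_0=1,\quad b_k\in\mathcal E.$$
Then $\iota T_j=h^j(e^{j\partial}\Phi)/\Phi$, and (13) becomes
$$\sum_{j\ge-1}h^ja_j(-\partial)e^{j\partial}\Phi=X\frac{d\Phi}{dX}-\Phi.$$
The sum converges $h$-adically in each coefficient. Indeed, the $j$th term of (13) is sent by $\iota$ into $h^j\mathbb C[[t,h]]$, and passing to $X$ and multiplying by $\Phi$ are triangular $\mathcal L$-linear operations.

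The $\mathcal L$-linear map $X^{\nu+k}\mapsto s^k/(\nu)_k$ turns $-\partial$ into multiplication by $s$, and it turns $X\,d/dX$ into $s\,d/ds+\nu$. Let $\Psi\in1+s\mathcal E[[s]]$ be the image of $\Phi$. We obtain
$$(\iota\mathcal A)(s)=\sum_{j\ge-1}h^ja_j(s)e^{-js}=\nu-1+\frac{s\Psi'(s)}{\Psi(s)}\in\mathcal E[[s]].$$
By Proposition 7, $\mathcal E(h)$ contains every $\sigma_k(h)$. This again contradicts Lemma 10. ∎

*Proof of Corollary 2.* A function is differentially algebraic over $\mathcal G$ exactly when it and its derivatives generate an extension of finite transcendence degree. Each step in the definition of closed form preserves this property. The functions $f$ and $p$ are analytic on $\mathbb R$, so an equation valid on one interval is valid everywhere. Theorem 1 excludes such an equation for $f$ and for $p$, and hence also for the antiderivative of $p$. ∎

Recall that a sequence is *P-recursive* if it satisfies a nontrivial linear recurrence of fixed order with polynomial coefficients.

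**Corollary 13.** *The moments of $Y$, the cumulants of $Y$ and Hennequin's numbers $\rho_k$ are not P-recursive.*

*Proof.* Their exponential generating functions are $M(t)$, $\log M(t)$ and $\log M(t)+\log\Gamma(1+2t)+2\gamma t$. If one of the sequences were P-recursive, its generating function would satisfy a linear differential equation over $\mathbb C(t)$. Then $M$ would be differentially algebraic over $\mathcal G$, contrary to Theorem 1. ∎
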